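\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exas}[theo]{Examples}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\Wb}{W^{\mathrm{b}}}

\begin{document}

\title[Reducible group automorphisms]{Central leaves of reducible group automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary automorphism of a torus we determine the invariant probability measures whose conditional measures on central leaves are finite: the only obstruction is invariance under certain subtori. The same holds on every compact metrizable abelian group, for finite-dimensional central directions with no roots of unity as eigenvalues. Lindenstrauss and Schmidt treated totally irreducible automorphisms. We need no irreducibility, and the action on the leaves may have Jordan blocks. There are corresponding results for generic points and for closed invariant sets.
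\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\alpha$ be a continuous automorphism of a compact metrizable abelian group $X$. The \emph{Lie algebra} of $X$ is the real vector space $\operatorname{Hom}(\hat X,\R)$. It has an exponential map $\pi$ into $X$ and a linear automorphism $\beta$ with $\pi\circ\beta=\alpha\circ\pi$. A \emph{central space} of $\alpha$ is a finite-dimensional $\beta$-invariant subspace $W$ on which all eigenvalues of $\beta$ have absolute value $1$ and none is a root of unity. The cosets of $\pi(W)$ are the \emph{central leaves}. If $X$ is a torus or a solenoid and $\alpha$ is ergodic, the whole central direction of $\alpha$ is such a space. We keep $X$, $\alpha$ and $W$ fixed throughout.

A probability measure $\mu$ on $X$ induces a locally finite measure $\rho_x$ on the central leaf through almost every point $x$. Lindenstrauss and Schmidt \cite[Theorem 5.1]{LS} proved that $\rho_x$ is almost surely finite if $X$ is connected, $\alpha$ is ergodic and \emph{totally irreducible} (no nonzero power of $\alpha$ preserves an infinite proper closed subgroup), and $\mu$ is $\alpha$-invariant and singular with respect to Haar measure. For the role of this theorem in symbolic representations of $\alpha$ see \cite{LS2} and the survey \cite{Sch}. We know of no extension of it beyond the totally irreducible case.

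There are two obstacles to such an extension. The leaf measures cannot be read off from the irreducible factors of $\alpha$ (Example \ref{e:central}\,(2)). More seriously, $\beta$ may have Jordan blocks on $W$. Points on one leaf then drift apart, and the compact group of isometries over which the proof in \cite{LS} averages no longer exists.

To state the general result, let $k\ge1$ be the least integer such that any two eigenvalues of $\beta|_W$ whose ratio is a root of unity have the same $k$-th power. Put
\[
\HH=\bigl\{\overline{\pi(V)}:V\subset W\text{ is a $\beta^k$-invariant subspace}\bigr\}.
\]
This is a countable family of closed connected subgroups of $X$. We write $\lambda_H$ for the Haar probability measure of $H$, and $\Wb$ for the space of vectors in $W$ with bounded $\beta$-orbit.

\medskip\noindent\textbf{Theorem} (Theorem \ref{t:finite}). \emph{There is an $\alpha$-invariant Borel set $Z\subset X$, meeting each central leaf at most once, such that the following are equivalent for every $\alpha$-invariant probability measure $\mu$.
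\begin{enumerate}
\item $\mu$ is singular with respect to $\mu*\lambda_H$ for every nonzero $H\in\HH$;
\item $\rho_x$ is finite for $\mu$-a.e.\ $x$;
\item $\mu(Z+\pi(\Wb))=1$.
\end{enumerate}}
\medskip

In the totally irreducible case $k=1$ and $\HH=\{\{0\},X\}$, so that $(1)\Rightarrow(2)$ is the theorem of \cite{LS}. Even there (3) says more, because the cross-section $Z$ does not depend on $\mu$.

Measures which violate (1) are covered as well. Every invariant measure is a countable sum of pieces, each invariant under some $H\in\HH$ and with finite leaf measures on $X/H$ (Corollary \ref{c:decomposition}). This form of conclusion is familiar from higher rank measure rigidity, see \cite{KS} and \cite[Theorem 1.3]{EL}. On a torus, roots of unity may be admitted, which gives a criterion for the full central foliation of every toral automorphism (Corollary \ref{c:tori}). On a solenoid they may not (Example \ref{e:central}\,(5)).

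The proof also gives information on \emph{every} leaf. For an $\alpha^k$-invariant probability measure $\nu$, let $V(\nu)$ be the largest subspace $V\subset W$ such that $\nu$ is invariant under translation by $\pi(V)$.

\medskip\noindent\textbf{Theorem} (Theorem \ref{t:generic}). \emph{For each such $\nu$ there are an integer $K$ and a compact set $C\subset W$ such that, for every $x\in X$, the set of $w\in W$ for which $x+\pi(w)$ is generic for $\nu$ under $\alpha^k$ is covered by $K$ translates of $C+V(\nu)$.}
\medskip

The next two notions come from \cite{LS}.

\begin{defi}
An invariant probability measure is \emph{virtually hyperbolic} if it is carried by an invariant Borel set with at most one point on each central leaf. Two invariant probability measures are \emph{centrally equivalent} if some invariant joining of them is carried by $\{(x,y):x-y\in\pi(W)\}$.
\end{defi}

Let $\Gamma$ be the compact abelian group obtained by closing up the powers of $\beta|_{\Wb}$. The following extension of \cite[Theorem 1.3]{LS}, proved in Section \ref{s:equivalence}, lists the ergodic measures in a central equivalence class and identifies their leaf measures.

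\begin{theo}\label{t:measures}
Let $\mu$ be an $\alpha$-invariant probability measure satisfying the equivalent conditions of Theorem \ref{t:finite}.
\begin{enumerate}
\item Exactly one invariant probability measure $\mu'$ with $\mu'(Z)=1$ is centrally equivalent to $\mu$.
\item If no eigenvalue of $\beta|_W$ is an eigenvalue of $\alpha$ on $L^2(\mu)$, for instance if $\mu$ is weakly mixing, then $\mu(Z)=1$. In particular $\mu$ is then virtually hyperbolic.
\item If $\mu$ is ergodic, there is a closed subgroup $\Gamma_\mu\subset\Gamma$ such that the ergodic measures centrally equivalent to $\mu$ are parametrized bijectively, through \eqref{eq:muw}, by the $\Gamma_\mu$-orbits in $\Wb$. Almost every $\rho_x$ is, up to a translation and a scalar, the uniform measure on such an orbit.
\end{enumerate}
\end{theo}

Section \ref{s:topological} contains the topological counterpart, which extends \cite[Theorem 7.1]{LS}.

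\medskip\noindent\textbf{Theorem} (Theorem \ref{t:topological}\,(1)). \emph{A closed $\alpha$-invariant set meets every central leaf in a compact subset of the leaf if and only if it contains no coset of a nonzero group in $\HH$.}
\medskip

We also describe the noncompact intersections, but for this we have to assume that the eigenvalues are algebraic, as they are on tori and solenoids.

Several ideas are borrowed. Applying the Cauchy--Schwarz inequality along a leaf goes back to Host \cite{Host}. Its combination with an oscillatory integral, and the use of a centre of mass, are from \cite[Sections 5--7]{LS}. Homogeneity of conditional measures along isometric foliations appears in \cite{KS}. We differ from \cite{LS} in applying the inequality to the orbit averages of individual points. These averages decay along each leaf and so single out a point of it, without reference to a measure. Jordan blocks lead to exponential sums with phases such as $n\cos n\theta$. Berend and Kolesnik \cite{BK} proved equidistribution results for sequences $P(n)\cos n\theta$. We need several arbitrary frequencies at once, and prove what we need in Section \ref{s:sums} by the classical method of Weyl and van der Corput.

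\section{Structure and examples of central spaces}\label{s:structure}

Write $e(t)=e^{2\pi it}$, and let $\hat\alpha$ be the automorphism of the countable group $\hat X$ dual to $\alpha$. The maps $\pi$ and $\beta$ are given by
\[
\langle a,\pi(w)\rangle=e(w(a)),\qquad(\beta w)(a)=w(\hat\alpha a)\qquad(a\in\hat X).
\]
The restriction of $\pi$ to $W$ is injective. Indeed, its kernel $\{w\in W:w(\hat X)\subset\Z\}$ is a discrete $\beta$-invariant subgroup. On the span of this subgroup $\beta$ has an integral characteristic polynomial with all roots on the unit circle. These are roots of unity by Kronecker's theorem, so the span is zero.

Let $\Xi$ be the set of eigenvalues of $\beta^k|_W$. It is closed under complex conjugation, and by the choice of $k$,
\begin{equation}\label{eq:nondeg}
\text{no ratio of two distinct elements of $\Xi\cup\{1\}$ is a root of unity, and $1\notin\Xi$.}
\end{equation}
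Decompose $w\in W$ as $\sum_{\xi\in\Xi}w_\xi$ according to the generalized eigenspaces of $\beta^k$ in $W\otimes\C$. Then $\xi^{-n}\beta^{kn}w_\xi$ is a polynomial in $n$, and it is constant if and only if $(\beta^k-\xi)w_\xi=0$. Thus $\Wb$ consists of those $w$ for which this holds for all $\xi$, and
\begin{equation}\label{eq:escape}
\beta^nw\to\infty\quad\text{as }n\to\infty,\quad\text{for every }w\in W\smallsetminus\Wb.
\end{equation}

For $a\in\hat X$ and $w\in W$ we consider the real sequence
\begin{equation}\label{eq:uaw}
u_{a,w}(n)=(\beta^{kn}w)(a)=\sum_{\xi\in\Xi}p_\xi(n)\xi^n,
\end{equation}
where $p_\xi(n)=\xi^{-n}(\beta^{kn}w_\xi)(a)$ is a polynomial of degree at most $\dim W$. For a nonempty finite set $F\subset\hat X$ put
\begin{gather*}
W_F=\{w\in W:u_{a,w}=0\text{ for all }a\in F\},\\
W_{F,\xi}=\{w\in W:(\beta^k-\xi)w_\xi\in W_F\otimes\C\},\qquad \Wb_F=\bigcap_{\xi\in\Xi}W_{F,\xi}.
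\end{gather*}
We write $a$ in place of $\{a\}$. The space $W_F$ is $\beta^k$-invariant. A vector $w$ lies in $W_{a,\xi}$ exactly when $p_\xi$ in \eqref{eq:uaw} is constant, and $W_{F,\xi}=\bigcap_{a\in F}W_{a,\xi}$. Hence
\[
\|w\|_F=\max_{a\in F}\,\sup_{n\in\Z}|u_{a,w}(n)|
\]
is a seminorm on $\Wb_F$ with kernel $W_F$. We call $F$ \emph{separating} if $W_F=\{0\}$. The spaces $W_{F,\xi}$ are the same for all separating $F$, and $\Wb_F=\Wb$ for such $F$.

For $H\in\HH$ let
\[
V_H=\{w\in W:\pi(\R w)\subset H\}=\bigcap_{a\in H^\perp}W_a.
\]
Then $H=\overline{\pi(V_H)}$, and $V_H=W_F$ for some finite $F$ because $\dim W<\infty$. So $\HH$ is countable. Restriction to $H^\perp$ identifies $W/V_H$ with a central space of the automorphism of $X/H$ induced by $\alpha^k$. The integer $k$ of this quotient system is $1$.

If $\nu$ is an $\alpha^k$-invariant probability measure and $\hat\nu(a)=\int\langle a,x\rangle\,d\nu(x)$, then $\pi(\R w)$ preserves $\nu$ if and only if $w(a)=0$ whenever $\hat\nu(a)\ne0$. The set of these $a$ is $\hat\alpha^k$-invariant. Therefore
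\begin{equation}\label{eq:Vnu}
V(\nu)=\bigcap_{a:\,\hat\nu(a)\ne0}W_a=W_F
\end{equation}
for some finite set $F$ on which $\hat\nu$ has no zero.

\begin{exas}\label{e:central}
(1) If $X$ is connected and finite-dimensional, then $\beta$ is the transpose of $\hat\alpha$ on $\hat X\otimes\mathbb{Q}$. Its eigenvalues are algebraic, and none is a root of unity if $\alpha$ is ergodic. In that case we take for $W$ the sum of all real generalized eigenspaces for eigenvalues of absolute value $1$. For irreducible $\alpha$ this is the space $W^{(0)}$ of \cite{LS}. In (2)--(4), $\alpha_1$ is the totally irreducible automorphism of $X_1=\T^4$ given by the companion matrix of $u^4-u^3-u^2-u+1$. Its central space is a plane, and its entropy is $\log1.722\ldots$

\smallskip(2) Let $\alpha_2$ be the hyperbolic automorphism $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ of $X_2=\T^2$. It is Bernoulli and has smaller entropy than $\alpha_1$, so Sinai's factor theorem gives a measurable factor map $\phi\colon(X_1,\lambda_{X_1})\to(X_2,\lambda_{X_2})$. Let $\mu$ be the corresponding joining, carried by the graph of $\phi$. For $\alpha_1\times\alpha_2$ the only nonzero member of $\HH$ is $H=X_1\times\{0\}$, and $\mu$ is singular with respect to $\mu*\lambda_H=\lambda_{X_1\times X_2}$. Thus $\mu$ has finite leaf measures, although it projects to Haar measure on both irreducible factors.

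\smallskip(3) For $\alpha(x,y)=(\alpha_1x+y,\alpha_1y)$ on $X_1^2$ we have $\dim W=4$ and $\dim\Wb=2$. The nonzero members of $\HH$ are $X_1\times\{0\}$ and $X_1^2$.

\smallskip(4) For $\alpha(x,y)=(y,\alpha_1x)$ on $X_1^2$ we have $k=2$. The ergodic measure $\frac12(\lambda_{X_1\times\{0\}}+\lambda_{\{0\}\times X_1})$ has infinite leaf measures but is preserved by no nonzero translation. This is why we pass to $\alpha^k$.

\smallskip(5) Let $\alpha$ be the identity on the solenoid $X=(\R\times\Z_2)/\Z$, whose Lie algebra $\R$ has dense image. The Haar measure of the subgroup $\Z_2$ is singular with respect to $\lambda_X$, yet its leaf measures are counting measure on $\Z$. So Theorem \ref{t:finite} fails if roots of unity are allowed in the definition of a central space.

\smallskip(6) For the shift on $\T^\Z$ the Lie algebra is $\R^\Z$. The real solutions of a linear recurrence with real coefficients form a central space whenever the characteristic roots lie on the unit circle and are not roots of unity. They may be transcendental.
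\end{exas}

\section{Conditional measures on central leaves}\label{s:leaf}

Let $T\subset X$ be a closed subgroup with $T\cap\pi(W)=\{0\}$. It will be trivial except in Corollary \ref{c:tori}. The locally compact group $L=W\times T$ acts freely on $X$ by translations, which we write as $x\mapsto x+g$. By \cite[Theorem 6.3]{ELPisa}, a probability measure $\mu$ on $X$ determines a Borel family of nonzero locally finite measures $\rho_x$ on $L$, defined on a Borel set $X'$ of full measure and unique up to scalars and null sets, with the following properties.
\begin{enumerate}
\item[(L1)] If $x$ and $x+g$ lie in $X'$, then $\rho_{x+g}$ is proportional to $\rho_x(\,\cdot+g)$.
\item[(L2)] Let $\mathscr A$ be a countably generated sigma-algebra of Borel subsets of a Borel set $B$, and suppose that the atom of each $x\in B$ is $x+U_x$ with $U_x\subset L$ open and relatively compact. Then, for a.e.\ $x\in B$, the conditional measure of $\mu|_B$ on this atom is the normalized image of $\rho_x|_{U_x}$ under $g\mapsto x+g$.
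\end{enumerate}
In the setting of \cite{LS} these are the measures constructed in Section 4 there.

\begin{lemm}\label{l:section}
Let $Z$ be a $T$-invariant Borel set such that $(z,w)\mapsto z+\pi(w)$ is injective on $Z\times W$ and has an image of full $\mu$-measure. Then $\rho_x$ is finite a.e. If $T=\{0\}$ and $\mu$ corresponds to $\int\delta_z\times m_z\,d\mu'(z)$ on $Z\times W$, then $\rho_{z+\pi(w)}$ is a.e.\ proportional to $m_z(\,\cdot+w)$.
\end{lemm}

\begin{proof}
The map $z+\pi(w)\mapsto z+T\in X/T$ is Borel and its fibres are $L$-orbits. Disintegrate $\mu$ into probability measures on these fibres. For an open ball $U\subset W$, the restriction of the map to $Z+\pi(U)$ generates a sigma-algebra as in (L2), whose conditional measures are the normalized restrictions of the fibre measures. Letting $U$ increase to $W$, we see that $g\mapsto x+g$ carries $\rho_x$ to a multiple of the fibre measure through $x$.
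\end{proof}

\begin{lemm}\label{l:singular}
If $\rho_x$ is finite a.e., then $\mu$ is singular with respect to $\mu*\lambda_H$ for every nonzero $H\in\HH$.
\end{lemm}

\begin{proof}
Exhaust $L$ by increasing compact sets $D_n$ and let
\[
B_n=\{x\in X':\rho_x(D_n)>\tfrac12\rho_x(L)\}.
\]
Then $\mu(\bigcup_nB_n)=1$. If $x$ and $x+g$ lie in $B_n$, then $D_n$ meets $D_n+g$ by (L1). Choose a nonzero $v\in V_H$. Translation by $\pi(v)$ preserves $\mu*\lambda_H$, and under it no point of $B_n$ returns to $B_n$ infinitely often. By Poincar\'e recurrence, $(\mu*\lambda_H)(B_n)=0$.
\end{proof}

\section{Exponential sums along central orbits}\label{s:sums}

All our results are trivial if $W=\{0\}$, so assume that $d=\dim W\ge1$. Then $r=|\Xi|\ge2$. Let $E$ be the space of real sequences
\[
u(n)=\sum_{\xi\in\Xi}p_\xi(n)\xi^n,\qquad\deg p_\xi\le d,\quad p_{\bar\xi}=\overline{p_\xi},
\]
and put $S_N(u)=\frac1N\sum_{n=0}^{N-1}e(u(n))$.

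\begin{theo}\label{t:sums}
\textup{(1)} If all $p_\xi$ are constant, then $\lim_NS_N(u)$ exists. This limit tends to $0$ as $\sup_n|u(n)|\to\infty$.

\textup{(2)} For every $\xi\in\Xi$ there is an infinite set $\mathscr N_\xi\subset\N$ such that $S_N(u)\to0$ along $\mathscr N_\xi$ for every $u\in E$ with nonconstant $p_\xi$. If $\xi$ is algebraic, one can take $\mathscr N_\xi=\N$.
\end{theo}

It is essential that $\mathscr N_\xi$ does not depend on $u$. The proof takes three lemmas, of which the first is a qualitative version of \cite[Lemma 5.5]{LS}. Let $\Omega$ be the closure of $\{(\xi^n)_{\xi\in\Xi}:n\in\Z\}$, a compact abelian Lie group. For $c\in\C^\Xi$ with $c_{\bar\xi}=\overline{c_\xi}$, the function $P_c(\omega)=\sum_\xi c_\xi\omega_\xi$ on $\Omega$ is real.

\begin{lemm}\label{l:trig}
If $c\ne0$ then $P_c\ne0$ almost everywhere on $\Omega$. Moreover, $\int e(P_c)\,d\lambda_\Omega\to0$ as $c\to\infty$.
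\end{lemm}

\begin{proof}
By \eqref{eq:nondeg}, the characters $\omega\mapsto\omega_\xi$ are distinct and nontrivial on the identity component of $\Omega$. For $c\ne0$ the real-analytic function $P_c$ is therefore nonconstant on each component, so its zeros and its critical points form closed null sets.

For the second claim it suffices to consider sequences $t_jc_j$ with $t_j\to\infty$ and $c_j\to c\ne0$. Given $\varepsilon>0$, choose a smooth $\varphi\colon\Omega\to[0,1]$ which has integral greater than $1-\varepsilon$ and vanishes near the critical set of $P_c$. For large $j$ the gradient of $P_{c_j}$ is bounded away from zero on the support of $\varphi$. Integration by parts gives $\int\varphi\,e(t_jP_{c_j})\,d\lambda_\Omega=O(1/t_j)$.
\end{proof}

\begin{lemm}\label{l:weyl}
Fix $l\ge1$. Consider a sequence of integers $M$ and real polynomials $f$ of degree $l$, with leading coefficients $\theta$, along which $\theta\to0$ and $M^l|\theta|\to\infty$. Then $S_M(f)\to0$.
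\end{lemm}

\begin{proof}
For $l=1$, sum the geometric series. For $l\ge2$ put $J=\lceil|\theta|^{-1/l}\rceil$, so that $J\to\infty$, $J/M\to0$, $J\theta\to0$ and $M^{l-1}J|\theta|\to\infty$. Van der Corput's inequality gives
\[
|S_M(f)|^2\ll\frac JM+\frac1J+\frac1J\sum_{h=1}^J\bigl|S_M\bigl(f(\,\cdot+h)-f\bigr)\bigr|.
\]
The differenced polynomial has degree $l-1$ and leading coefficient $lh\theta$. By induction its average tends to $0$ uniformly in $\varepsilon J\le h\le J$, for each $\varepsilon>0$.
\end{proof}

\begin{lemm}\label{l:main}
Let $\tau\ge1$ be an integer and $\kappa=1/(4rd\tau^2)$. Let $\xi_0\in\Xi$, and let $u\in E$ have nonconstant $p_{\xi_0}$. Then $S_N(u)\to0$ as $N\to\infty$ through integers satisfying
\begin{equation}\label{eq:dioph}
|\xi_0^q-1|\ge N^{-\tau\kappa}\quad\text{for all integers }1\le q\le N^\kappa.
\end{equation}
\end{lemm}

\begin{proof}
Take a sequence of such $N$ tending to infinity. It suffices to find a subsequence along which $S_N(u)\to0$. Implied constants are independent of $N$.

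By Dirichlet's theorem there is an integer $1\le q\le N^\kappa$ with $\xi^q=e^{i\delta_\xi}$, $\delta_{\bar\xi}=-\delta_\xi$ and $|\delta_\xi|\ll N^{-\kappa/r}$ for all $\xi\in\Xi$. By \eqref{eq:dioph}, $|\delta_{\xi_0}|\ge N^{-\tau\kappa}$. The real functions
\[
F_n(t)=\sum_\xi p_\xi(n+qt)\,\xi^ne^{i\delta_\xi t}
\]
satisfy $F_n(m)=u(n+qm)$ for $m\in\Z$. The $j$-th derivative of $F_n$ is given by the same formula, with $p_\xi$ replaced by $p_{\xi,j}=(i\delta_\xi+q\frac{d}{ds})^jp_\xi$.

Put $\|p\|=\sup_{0\le s\le2N}|p(s)|$ and $B_j=\max_\xi\|p_{\xi,j}\|$. As $\|p'\|\ll\|p\|/N$ for polynomials of degree at most $d$,
\begin{equation}\label{eq:step}
\|p_{\xi,j+1}\|=\bigl(|\delta_\xi|+O(N^{\kappa-1})\bigr)\|p_{\xi,j}\|.
\end{equation}
In particular $B_{j+1}\ll N^{-\kappa/r}B_j$. Since $B_0\ll N^d$, there is a least $l$ with $\liminf B_l=0$. We pass to a subsequence along which $B_l\to0$.

We claim that $B_l$ is not too small:
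\begin{equation}\label{eq:lower}
B_l^{-1/l}\ll N^{\kappa/2r}.
\end{equation}
Note that $\kappa\le\tau\kappa\le1/8$. From $\|p_{\xi_0}\|\gg N$ and \eqref{eq:step} we get $B_l\gg N^{1-l\tau\kappa}$, and hence
\[
l>1/(\tau\kappa)\ge8d.
\]
By minimality of $l$ we have $B_{l-1}\gg1$. If $\xi$ attains the maximum in $B_{l-1}$, then \eqref{eq:step} shows that $N^d(|\delta_\xi|+N^{\kappa-1})^{l-1}\gg1$. Since $d/(l-1)\le1/8<1-\kappa$, this forces $|\delta_\xi|\gg N^{-d/(l-1)}$. One more application of \eqref{eq:step} gives $B_l\gg N^{-d/(l-1)}$. Now \eqref{eq:lower} follows from
\[
\frac d{l(l-1)}\le\frac{2d}{l^2}\le2d\tau^2\kappa^2=\frac\kappa{2r}.
\]

Let $M=\lceil B_l^{-1/l}\log N\rceil$. By \eqref{eq:lower} we have $qM=o(N)$ and
\[
M^{l+1}B_{l+1}\ll(\log N)^lMN^{-\kappa/r}\to0.
\]
So if $f_n$ is the Taylor polynomial of order $l$ of $F_n$ at $0$, then $u(n+qm)=f_n(m)+o(1)$ uniformly in $0\le n<N$ and $0\le m<M$. Consequently
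\begin{equation}\label{eq:blocks}
S_N(u)=\frac1{NM}\sum_{n<N}\sum_{m<M}e(u(n+qm))+o(1)=\frac1N\sum_{n<N}S_M(f_n)+o(1).
\end{equation}

The coefficient of $m^l$ in $f_n$ is $\theta_n=\frac1{l!}\sum_\xi p_{\xi,l}(n)\xi^n=O(B_l)$. Along a further subsequence the polynomials $s\mapsto p_{\xi,l}(Ns)/B_l$ converge to polynomials $g_\xi$, not all zero. By Lemma \ref{l:trig}, the continuous function $G(s,\omega)=\sum_\xi g_\xi(s)\omega_\xi$ is nonzero almost everywhere on $[0,1]\times\Omega$. The points $(n/N,(\xi^n)_\xi)$, $0\le n<N$, become equidistributed in this space, and $l!\,\theta_n/B_l$ differs from the value of $G$ at the $n$-th point by $o(1)$. Hence $|\theta_n|\ge B_l/\log N$ for all but $o(N)$ values of $n$. For these $n$ we have $M^l|\theta_n|\ge(\log N)^{l-1}$, so $S_M(f_n)\to0$ uniformly by Lemma \ref{l:weyl}. By \eqref{eq:blocks}, $S_N(u)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sums}]
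If $p_\xi=c_\xi$ for all $\xi$, then $S_N(u)\to\int e(P_c)\,d\lambda_\Omega$ by unique ergodicity, and $\sup|u|\le\sum|c_\xi|$. So (1) follows from Lemma \ref{l:trig}.

For (2) write $\xi=e(t)$, and let $q_j$ be the continued fraction denominators of the irrational number $t$. For $1\le q<q_j$ the distance from $qt$ to $\Z$ exceeds $1/(2q_j)$, so that $|\xi^q-1|\ge2/q_j\ge1/(q_j-1)$. Thus \eqref{eq:dioph} holds, with $\tau=1$, for the integers $N=(q_j-1)^{4rd}$, $q_j\ge2$. These form $\mathscr N_\xi$.

If $\xi$ is algebraic, Baker's theorem \cite[Theorem 3.1]{Baker}, applied to $\log\xi$ and $\log(-1)$, gives an integer $b$ with $|\xi^q-1|\ge(2q)^{-b}$ for all $q\ge1$. Then \eqref{eq:dioph} holds with $\tau=2b$ for all large $N$.
\end{proof}

\section{A cross-section and the finiteness criterion}\label{s:finite}

\begin{theo}\label{t:finite}
Let $W$ be a central space of an automorphism $\alpha$ of a compact metrizable abelian group $X$. There is an $\alpha$-invariant Borel set $Z\subset X$, meeting each central leaf at most once, such that the following are equivalent for every $\alpha$-invariant probability measure $\mu$.
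\begin{enumerate}
\item $\mu$ is singular with respect to $\mu*\lambda_H$ for every nonzero $H\in\HH$;
\item $\rho_x(W)<\infty$ for $\mu$-a.e.\ $x$;
\item $\mu(Z+\pi(\Wb))=1$.
\end{enumerate}
\end{theo}

Put $\nu_{x,N}=\frac1N\sum_{n=0}^{N-1}\delta_{\alpha^{kn}x}$. In this section $x$ is called \emph{generic} for $\nu$ if $\nu_{x,N}\to\nu$ in the weak$^*$ topology.

\begin{theo}\label{t:generic}
For every $\alpha^k$-invariant probability measure $\nu$ there are an integer $K$ and a compact set $C\subset W$ such that, for every $x\in X$, the set $\{w\in W:x+\pi(w)\text{ is generic for }\nu\}$ is covered by $K$ translates of $C+V(\nu)$.
\end{theo}

Both theorems rest on the next two lemmas. For a nonprincipal ultrafilter $\uu$ on $\N$, let $\nu_x^\uu=\lim_\uu\nu_{x,N}$. This is an $\alpha^k$-invariant probability measure. For a finite set $F\subset\hat X$ and $\varepsilon>0$ we put
\[
A^\uu(F,\varepsilon,x)=\{w\in W:|\hat\nu^\uu_{x+\pi(w)}(a)|\ge\varepsilon\text{ for all }a\in F\}.
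\]

\begin{lemm}\label{l:bessel}
Given $F$ and $\varepsilon$, there are an integer $K$ and a compact set $C\subset\Wb_F$ such that the following hold for all $x$ and $\uu$.
\begin{enumerate}
\item If $\mathscr N_\xi\in\uu$, then $A^\uu(F,\varepsilon,x)$ meets at most $K$ cosets of $W_{F,\xi}$.
\item The intersection of $A^\uu(F,\varepsilon,x)$ with any coset of $\Wb_F$ is covered by $K$ translates of $C+W_F$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $a\in F$ and $w_1,\dots,w_m\in A^\uu(a,\varepsilon,x)$. For suitable $\zeta_i$ of absolute value $1$, depending on $N$,
\[
\frac1m\sum_i|\hat\nu_{x+\pi(w_i),N}(a)|=\frac1N\sum_{n<N}\langle a,\alpha^{kn}x\rangle\cdot\frac1m\sum_i\zeta_i\,e(u_{a,w_i}(n)).
\]
The Cauchy--Schwarz inequality in $n$ removes the factor depending on $x$. Passing to the limit we obtain
\begin{equation}\label{eq:bessel}
\varepsilon^2\le\frac1m+\frac1{m^2}\sum_{i\ne j}\lim_\uu|S_N(u_{a,w_i-w_j})|.
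\end{equation}

If $\mathscr N_\xi\in\uu$ and the $w_i$ are pairwise incongruent modulo $W_{a,\xi}$, the sum vanishes by Theorem \ref{t:sums}\,(2), and $m\le\varepsilon^{-2}$. Since $W_{F,\xi}=\bigcap_{a\in F}W_{a,\xi}$, this proves (1) for any $K\ge\varepsilon^{-2|F|}$.

By Theorem \ref{t:sums}\,(1) there is an $R$ such that $|\lim_NS_N(u_{a,w})|\le\varepsilon^2/2$ whenever $a\in F$, $w\in\Wb_a$ and $\|w\|_a\ge R$. If the $w_i$ lie in one coset of $\Wb_F$ and are $R$-separated for $\|\cdot\|_a$, then \eqref{eq:bessel} gives $m\le2\varepsilon^{-2}$. So, for each $a\in F$, the intersection in (2) is a union of at most $2\varepsilon^{-2}$ sets of $\|\cdot\|_a$-diameter at most $2R$. By intersecting these sets we write it as a union of at most $(2\varepsilon^{-2})^{|F|}$ sets of $\|\cdot\|_F$-diameter at most $2R$. This proves (2), since $\|\cdot\|_F$ is a norm on $\Wb_F/W_F$.
\end{proof}

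The functions $\psi_a(x)=\liminf_N|\hat\nu_{x,N}(a)|$ are Borel and $\alpha^k$-invariant. Put
\[
A(F,\varepsilon,x)=\{w\in W:\psi_a(x+\pi(w))\ge\varepsilon\text{ for all }a\in F\}.
\]

\begin{lemm}\label{l:compact}
With $K$ and $C$ as in Lemma \ref{l:bessel}, the set $A(F,\varepsilon,x)$ is closed and is covered by $K^{r+1}$ translates of $C+W_F$. In particular it is compact if $F$ is separating.
\end{lemm}

\begin{proof}
The set lies in $A^\uu(F,\varepsilon,x)$ for every $\uu$. Applying Lemma \ref{l:bessel}\,(1) with one ultrafilter for each $\xi\in\Xi$, we find that it meets at most $K^r$ cosets of $\Wb_F$. Part (2) of that lemma gives the covering. The intersection with each of these cosets is closed, because $|\psi_a(y+\pi(w))-\psi_a(y)|\le7\|w\|_F$ for $y\in X$, $a\in F$ and $w\in\Wb_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
Take $F$ as in \eqref{eq:Vnu} and $\varepsilon=\min_{a\in F}|\hat\nu(a)|$. The set in question lies in $A(F,\varepsilon,x)$, and Lemma \ref{l:compact} applies.
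\end{proof}

\begin{prop}\label{p:section}
There are an $\alpha$-invariant Borel set $X^*\subset X$, which is a union of central leaves, and a Borel map $c\colon X^*\to W$ such that
\begin{equation}\label{eq:c}
c(x+\pi(w))=c(x)+w,\qquad c(\alpha x)=\beta c(x)
\end{equation}
for all $x\in X^*$ and $w\in W$. The set $X^*$ contains every point which is generic for a measure $\nu$ with $V(\nu)=\{0\}$.
\end{prop}

\begin{proof}
Enumerate the pairs $(F,\varepsilon)$ with $F$ separating and $\varepsilon>0$ rational, and let $A_i(x)$ be the set $A(F,\varepsilon,x)$ for the $i$-th pair. Then
\begin{equation}\label{eq:Ai}
A_i(x+\pi(w))=A_i(x)-w,\qquad A_i(\alpha^kx)=\beta^kA_i(x).
\end{equation}
The set $\{(x,w):w\in A_i(x)\}$ is Borel, and its sections are compact by Lemma \ref{l:compact}. For such a set the map $x\mapsto A_i(x)$ into the space of compact subsets of $W$ is Borel \cite[Theorem 28.8]{Kechris}. Hence
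\[
X^*=\{x:A_i(x)\ne\varnothing\text{ for some }i\}
\]
is a Borel union of leaves. It is $\alpha$-invariant, since $\psi_a(\alpha x)=\psi_{\hat\alpha a}(x)$ and $W_{\hat\alpha F}=\beta^{-1}W_F$. It contains the stated generic points by \eqref{eq:Vnu}.

For a nonempty compact set $A\subset W$, let $\mathsf m(A)$ be the centroid of the convex hull of $A$ with respect to Lebesgue measure on its affine hull. The map $\mathsf m$ commutes with all invertible affine maps of $W$, isometric or not. It is Borel, because the dimension of the convex hull is lower semicontinuous and $\mathsf m$ is continuous where this dimension is constant.

For $x\in X^*$ put $c_0(x)=-\mathsf m(A_i(x))$, where $i$ is the least index with $A_i(x)\ne\varnothing$. By \eqref{eq:Ai}, $c_0(x+\pi(w))=c_0(x)+w$ and $c_0(\alpha^kx)=\beta^kc_0(x)$. The average $c(x)=\frac1k\sum_{j=0}^{k-1}\beta^{-j}c_0(\alpha^jx)$ therefore satisfies \eqref{eq:c}.
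\end{proof}

We define $Z=c^{-1}(0)$. By \eqref{eq:c}, the map
\begin{equation}\label{eq:iso}
Z\times W\to X^*,\qquad(z,w)\mapsto z+\pi(w),
\end{equation}
is a Borel isomorphism which carries $\alpha\times\beta$ to $\alpha$. Its inverse is $x\mapsto(x-\pi(c(x)),c(x))$.

\begin{proof}[Proof of Theorem \ref{t:finite}]
Lemmas \ref{l:section} and \ref{l:singular} give $(3)\Rightarrow(2)\Rightarrow(1)$. We prove $(1)\Rightarrow(3)$.

Let $X_{\rm gen}$ be the Borel set of points $x$ which are generic for some measure $\nu_x$. For $x\in X_{\rm gen}$ put $H(x)=\overline{\pi(V(\nu_x))}$. This is the largest member of $\HH$ preserving $\nu_x$. Thus $H\subset H(x)$ if and only if $\psi_a(x)=0$ for all $a\notin H^\perp$. It follows that the sets
\[
B_H=\{x\in X_{\rm gen}:H(x)=H\},\qquad H\in\HH,
\]
form a countable partition of $X_{\rm gen}$ into $\alpha^k$-invariant Borel sets. By the ergodic theorem, $\mu(X_{\rm gen})=1$ and
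\begin{equation}\label{eq:muH}
\mu|_{B_H}=\int_{B_H}\nu_x\,d\mu(x).
\end{equation}
Hence $\mu|_{B_H}$ is $H$-invariant, and $\mu|_{B_H}=\mu|_{B_H}*\lambda_H\le\mu*\lambda_H$.

Under (1) this forces $\mu(B_H)=0$ for every nonzero $H$. So $V(\nu_x)=\{0\}$ a.e., and $\mu(X^*)=1$ by Proposition \ref{p:section}. The image of $\mu$ under $c$ is a $\beta$-invariant probability measure on $W$. By \eqref{eq:escape} and Poincar\'e recurrence it is carried by $\Wb$, which is (3).
\end{proof}

\begin{coro}\label{c:decomposition}
Every $\alpha$-invariant probability measure $\mu$ is a sum $\sum_{H\in\HH}\mu_H$ of mutually singular $\alpha^k$-invariant measures such that $\mu_H$ is $H$-invariant and its image on $X/H$ has finite leaf measures for the central space $W/V_H$.
\end{coro}

\begin{proof}
Take $\mu_H=\mu|_{B_H}$ as in \eqref{eq:muH}. If $x\in B_H$, then $V(\nu_x)=V_H$ and $\hat\nu_x$ vanishes off $H^\perp$. By \eqref{eq:Vnu}, the image $\bar\nu_x$ of $\nu_x$ on $X/H$ has $V(\bar\nu_x)=\{0\}$ in $W/V_H$. As $x+H$ is generic for $\bar\nu_x$, it lies in the set $(X/H)^*$ of Proposition \ref{p:section}. Now apply Lemma \ref{l:section} on $X/H$.
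\end{proof}

If $\mu$ is ergodic, each of its at most $k$ ergodic components for $\alpha^k$ is carried by a single $B_H$. Such a component is the $H$-invariant lift of a measure on $X/H$ to which Theorem \ref{t:measures}\,(3) applies.

Finally, let $\alpha$ be any automorphism of $X=\T^n$. Its central direction is $W\oplus W_1$, where $W$ is the largest central space and $W_1$ is the sum of the real generalized eigenspaces for roots of unity. The space $W_1$ is rational, so $T=\pi(W_1)$ is a subtorus. We may regard $W$ as a central space on $X/T$; in particular $T\cap\pi(W)=\{0\}$. The leaves of the full central foliation are the orbits of $L=W\times T$.

\begin{coro}\label{c:tori}
Let $\mu$ be a probability measure invariant under an arbitrary automorphism of $\T^n$. Its conditional measures on the leaves of the full central foliation are finite a.e.\ if and only if $\mu$ is singular with respect to $\mu*\lambda_H$ for every nonzero $H\in\HH$.
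\end{coro}

\begin{proof}
Necessity is Lemma \ref{l:singular}. Conversely, the condition implies as above that a.e.\ $x$ is generic for a measure $\nu$ with $V(\nu)=\{0\}$. We claim that the image $\bar\nu$ of $\nu$ on $X/T$ also has $V(\bar\nu)=\{0\}$.

Choose a multiple $m$ of $k$ with $(\beta^m-1)^nW_1=\{0\}$, and let $\hat\nu(a)\ne0$. By invariance and Cauchy--Schwarz,
\[
|\hat\nu(a)|^2\le\frac1{J^2}\sum_{0\le i,j<J}\hat\nu(\hat\alpha^{mi}a-\hat\alpha^{mj}a)
\]
for every $J$. So $\hat\nu((\hat\alpha^{mh}-1)a)\ne0$ for some $h\ge1$. Repeating this $n$ times we find a polynomial $g(t)=\prod_{i=1}^n(t^{mh_i}-1)$ such that $b=g(\hat\alpha)a$ satisfies $\hat\nu(b)\ne0$. Since $g(\beta)$ kills $W_1$, we have $b\in T^\perp$. Since $g(\beta)$ is invertible on $W$ and preserves $W_a$, we have $W_b=W_a$. The claim now follows from \eqref{eq:Vnu}.

Thus $x+T\in(X/T)^*$ for a.e.\ $x$. Lemma \ref{l:section}, applied to the preimage in $X$ of the cross-section of $X/T$, completes the proof.
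\end{proof}

\section{The measures in a central equivalence class}\label{s:equivalence}

We now read off Theorem \ref{t:measures} from the product structure \eqref{eq:iso}. The map $\sigma(x)=x-\pi(c(x))$ commutes with $\alpha$ and sends each $x\in X^*$ to the point of $Z$ on its leaf.

\begin{proof}[Proof of Theorem \ref{t:measures}]
(1) The measure $\mu'=\sigma_*\mu$ is joined to $\mu$ along the graph of $\sigma$. If $\nu$ is centrally equivalent to $\mu$, then $\nu(X^*)=1$ and $\sigma_*\nu=\mu'$, because $X^*$ is a union of leaves and $\sigma$ is constant on each of them. If moreover $\nu(Z)=1$, then $\nu=\sigma_*\nu=\mu'$.

(2) The map $\beta$ is diagonalizable on $\Wb\otimes\C$, so its eigenfunctionals $\ell$ separate points. Each $\ell\circ c$ is defined a.e.\ and satisfies $\ell\circ c\circ\alpha=\zeta\cdot\ell\circ c$ for an eigenvalue $\zeta$ of $\beta|_W$. Unless it vanishes a.e., dividing it by its absolute value where it is nonzero gives an eigenfunction in $L^2(\mu)$. Hence $c=0$ a.e.

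(3) The measure $\mu'$ is ergodic. Let $\mathscr E$ be the nonempty set of probability measures on $X\times\Gamma$ which project to $\mu'$ and are invariant and ergodic under $\tilde\alpha(x,\gamma)=(\alpha x,\beta\gamma)$. Translation in the second coordinate commutes with $\tilde\alpha$, so $\Gamma$ acts on $\mathscr E$. If $(x,\gamma)$ and $(x,\gamma'\gamma)$ are $\tilde\alpha$-generic for $\eta$ and $\eta'$, respectively, then $\eta'=\gamma'\eta$. For $\eta,\eta'\in\mathscr E$, almost every fibre over $\mu'$ contains generic points of both. So the action is transitive.

Fix $\eta\in\mathscr E$ and let $\Gamma_\mu$ be its stabilizer. The same observation shows that the generic points of $\eta$ in the fibre over $\mu'$-a.e.\ $z$ form a single coset $\gamma(z)\Gamma_\mu$. The fibre measure of $\eta$ is $\Gamma_\mu$-invariant, hence uniform on this coset. For $w\in\Wb$ put
\begin{equation}\label{eq:muw}
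\mu_w=\int\delta_{z+\pi(\gamma w)}\,d\eta(z,\gamma).
\end{equation}
These measures are invariant and ergodic, and $\eta$ induces a central equivalence between any two of them. In the coordinates \eqref{eq:iso}, $\mu_w=\int\delta_z\times m_z\,d\mu'(z)$ with $m_z$ uniform on $\gamma(z)\Gamma_\mu w$. Hence $\mu_w=\mu_{w'}$ if and only if $\Gamma_\mu w=\Gamma_\mu w'$, and Lemma \ref{l:section} shows that the leaf measures of $\mu_w$ have the stated form.

It remains to show that every ergodic $\nu$ centrally equivalent to $\mu$, including $\mu$ itself, is of the form \eqref{eq:muw}. By \eqref{eq:escape} and ergodicity, $c$ takes $\nu$-almost all its values in one orbit $\Gamma w_0\subset\Wb$. Use Haar measure on the stabilizer of $w_0$ to lift $\nu$ through $(z,\gamma)\mapsto z+\pi(\gamma w_0)$ to an $\tilde\alpha$-invariant measure on $Z\times\Gamma$. Almost every ergodic component of the lift maps onto $\nu$ and belongs to $\mathscr E$. Writing one such component as $\gamma\eta$, we get $\nu=\mu_{\gamma w_0}$.
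\end{proof}

\section{Central sections of closed invariant sets}\label{s:topological}

For $Y\subset X$ and $x\in X$ we write $Y_x=\{w\in W:x+\pi(w)\in Y\}$.

\begin{theo}\label{t:topological}
Let $Y\subset X$ be nonempty, closed and $\alpha$-invariant.
\begin{enumerate}
\item All the sets $Y_x$ are compact if and only if $Y$ contains no coset of a nonzero group in $\HH$.
\item Suppose that the eigenvalues of $\beta|_W$ are algebraic. Then there are a compact set $C\subset W$ and groups $H_1,\dots,H_m\in\HH$, not necessarily distinct and each with a coset contained in $Y$, such that for every $x\in X$
\[
Y_x\subset\bigcup_{i=1}^m(w_i+C+V_{H_i})\quad\text{for some }w_1,\dots,w_m\in W.
\]
\end{enumerate}
\end{theo}

\begin{proof}
For $y\in Y$, all the measures $\nu_y^\uu$ are carried by $Y$.

(1) If $y+H\subset Y$, then $V_H\subset Y_y$. This proves necessity. Suppose conversely that $Y$ contains no such coset. Then $V(\nu)=\{0\}$ for every $\alpha^k$-invariant probability measure $\nu$ on $Y$. By \eqref{eq:Vnu} and weak$^*$ compactness, there are separating sets $F_1,\dots,F_s$ and an $\varepsilon>0$ such that each of these measures satisfies $\min_{a\in F_i}|\hat\nu(a)|>\varepsilon$ for some $i$. Hence
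\[
Y_x\subset\bigcup_{i=1}^sA^\uu(F_i,\varepsilon,x)\quad\text{for every }\uu.
\]
The space $W_{F_i,\xi}$ does not depend on $i$. By Lemma \ref{l:bessel}\,(1), applied with an ultrafilter containing $\mathscr N_\xi$, the set $Y_x$ meets only finitely many of its cosets. As this holds for each $\xi$, it meets only finitely many cosets of $\Wb$. By Lemma \ref{l:bessel}\,(2), the closed set $Y_x$ is bounded.

(2) We show, by induction on $\dim V$, that the assertion holds with $Y_x\cap(D+V)$ in place of $Y_x$, for every $\beta^k$-invariant subspace $V$ and every compact set $D\subset W$. The case $V=W$ is the theorem. Put $H=\overline{\pi(V)}$. If $Y$ contains a coset of $H$, and in particular if $V=\{0\}$, we take $m=1$, $H_1=H$ and $C=D$.

Otherwise no probability measure on $Y$ is $H$-invariant. By weak$^*$ compactness there are a finite set $F\subset\hat X\smallsetminus H^\perp$ and an $\varepsilon>0$ with $\max_{a\in F}|\hat\nu(a)|>\varepsilon$ for every probability measure $\nu$ on $Y$. Fix any $\uu$. Then $Y_x\subset\bigcup_{a\in F}A^\uu(a,\varepsilon,x)$. We may take $\mathscr N_\xi=\N$ for all $\xi$, so Lemma \ref{l:bessel} covers $A^\uu(a,\varepsilon,x)$ by translates of a set $C_a+W_a$. Here $C_a$ is compact, and neither $C_a$ nor the number of translates depends on $x$.

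Since $a\notin H^\perp$, the $\beta^k$-invariant space $V_a=V\cap W_a$ is smaller than $V$. The natural map $W/V_a\to W/V\times W/W_a$ is injective. So there is a compact set $D_a$ such that the intersection of $D+V$ with any translate of $C_a+W_a$ lies in a translate of $D_a+V_a$. Therefore $Y_x\cap(D+V)$ is covered by a bounded number of sets
\[
Y_x\cap(v+D_a+V_a)=v+\bigl(Y_{x+\pi(v)}\cap(D_a+V_a)\bigr),\qquad a\in F,\ v\in W.
\]
The induction hypothesis for the finitely many pairs $(V_a,D_a)$ finishes the proof.
\end{proof}

\end{document}
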